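\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\un}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\s}{\sharp}
\newcommand{\bs}{{\bar\sharp}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\refer}{\mathrm{ref}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{hypo}{Assumption}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

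\title{\textbf{A short proof of the Green-Kubo formula and Onsager relations for repeated interaction quantum systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Green-Kubo formula and Onsager relations of Bougron and Bruneau for cyclic and random repeated interaction systems. It rests on the matrix of responses of one probe to the temperature of another in a finite chain. Unitarity determines the symmetric part of this matrix, causality makes it triangular, and time reversal transposes it. The first two facts give the Green-Kubo formula and the third gives reciprocity. We also include proofs of the accompanying fluctuation theorems, whose symmetries and equilibrium covariance come from the same finite chain.
\end{abstract}

\section{Introduction}

In a repeated interaction system (RIS), a quantum system $\cS$ meets independent probes one after another. Bougron and Bruneau \cite{BB} considered thermal probes taken from $M$ reservoirs, in cyclic or in random order. Their linear response theorem \cite[Theorem 4.4]{BB} expresses the derivatives of the steady heat fluxes with respect to the thermal forces as sums of equilibrium correlations, and establishes reciprocity relations between these derivatives. Our purpose is to give a simpler proof of this theorem, with the same hypotheses and conclusions.

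We know of two earlier approaches. The proof in \cite{BB} works with the reduced dynamics of $\cS$, following \cite{LS,JPW}. It computes the temperature derivatives of the channels and, case by case, those of the flux observables. The results are brought into Green-Kubo form by means of time-reversed channels, their identification with adjoints for a state-dependent inner product, and a gauge covariance property. Reciprocity then follows from quantum detailed balance. The other approach is to prove a fluctuation theorem first and expand it to second order. It is used in \cite[Section 5.3]{BB} and, for Markovian orders, in \cite{BJP}. As pointed out in \cite{BB}, it requires time-reversal invariance and does not recover the cyclic formula, since the second order expansion only sees the symmetric part of the kinetic matrix.

We keep the probes instead of tracing them out at the start. Consider a finite chain with propagator $W$ and equilibrium state $\omega$. Let $h_n$ be the energy of the $n$-th probe and $Q_n=h_n-W^*h_nW$ the heat it releases. The response of this heat to a thermal force on the $m$-th probe is $R_{nm}=\omega(Q_nh_m)$, and
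\begin{equation}\label{intro}
R_{nm}+R_{mn}=\omega(Q_nQ_m),\qquad R_{nm}=0\quad\text{for }n<m.
\end{equation}
The first identity says that the mean of $h_nh_m$ does not change in time. The second says that a probe cannot affect its predecessors. Hence $R$ is the lower triangle of the heat correlation matrix, with the diagonal halved. This produces all the terms of the Green-Kubo formula at once, for any order of the probes. The Onsager relations reduce to $\tr X=\tr X^t$. No derivative of a channel or of a flux observable has to be computed, and reversed channels, weighted adjoints, gauge covariance, detailed balance and generating functions are not used.

Several ingredients are borrowed. Deriving linear response at finite time and then passing to the limit is a standard strategy, see \cite{JOPP}, and so is the use of causality in fluctuation-dissipation relations, see e.g.\ \cite{CG}. The closest precedent we know for the first identity in \eqref{intro} is the formula of Manzano, Parrondo and Landi \cite[Theorem I]{MPL} for a single time-reversal invariant collision between two units. From \cite{BB} we take the effective hamiltonian, the remark that primitivity does not depend on the temperatures, and the use of the vanishing trace of the derivative of the steady state. These are reproved below. Our contribution is to resolve the response probe by probe, so that the symmetric part of the response matrix determines all of it.

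We also prove the fluctuation results \cite[Theorems 5.4, 5.5, 5.8 and 5.9]{BB}. For the limit theorems we use the usual spectral method \cite{Na,JPW,HJPR,BB} and claim no novelty. The two symmetries are read off the measurement records, by the reversal argument of \cite{Ku,Ta} and the energy conservation argument of \cite{AGMT}. The gain in this part is that the equilibrium covariance follows directly from \eqref{intro}, without a second order perturbation formula.

Section \ref{prelim} lists the standard facts we use and Section \ref{model} describes the model. The theorems are stated in Sections \ref{lrt} and \ref{fluc}, and proved in Section \ref{proofs}. The linear response theorem does not depend on Section \ref{fluc}.

\section{Preliminaries}\label{prelim}

All Hilbert spaces are finite dimensional. States are density matrices, $\rho(X)=\tr(\rho X)$, and $\un$ is the identity. The dual of a map $\cL$ is defined by $\tr(\cL(\rho)X)=\tr(\rho\,\cL^*(X))$. For a state $\sigma$ on $\cK$ and an operator $X$ on $\cH\otimes\cK$, the partial expectation of $X$ is $\tr_\sigma(X)=\tr_\cK((\un\otimes\sigma)X)$. If $Y$ acts on $\cH\otimes\cK'$ and both operators are extended to $\cH\otimes\cK\otimes\cK'$, then
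\begin{equation}\label{factor}
\tr_{\sigma\otimes\sigma'}(XY)=\tr_\sigma(X)\,\tr_{\sigma'}(Y),
\end{equation}
as one sees on elementary tensors.

A completely positive map $\cL=\sum_iK_i\cdot K_i^*$ is \emph{primitive} if the products of the $K_i$ of some fixed length span all matrices. This does not depend on the choice of the Kraus operators $K_i$. We use two textbook facts.

\smallskip\noindent
\emph{Perron-Frobenius theorem} (\cite{EHK}, \cite[Chapter 6]{Wo}). The spectral radius of a primitive map is a positive, algebraically simple eigenvalue. All other eigenvalues have smaller modulus, and the leading eigenvectors of $\cL$ and $\cL^*$ can be chosen positive definite. In particular, a primitive trace preserving map has a unique invariant state, this state is faithful, and $\cL^n(X)\to0$ exponentially fast whenever $\tr X=0$.

\smallskip\noindent
\emph{Simple eigenvalues} \cite[Chapter II]{Ka}. If a matrix depends analytically on parameters, then so do, locally, any algebraically simple eigenvalue and its spectral projection.

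\section{Non-equilibrium Repeated Interaction Systems}\label{model}

\subsection{Cyclic and random RIS}

Let $H_\cS$ be the hamiltonian of $\cS$. A probe $\cE_j$ from reservoir $j\in\{1,\dots,M\}$ has hamiltonian $H_{\cE_j}$ and is coupled to $\cS$ through a self-adjoint operator $V_j$ for a time $\tau_j>0$. It arrives in the Gibbs state $\rho_{\cE_j}\propto\e^{-\beta_jH_{\cE_j}}$. Here $\beta_j=\beta_\refer-\zeta_j$, where $\beta_\refer>0$ is fixed and $\zeta\in\R^M$ is the vector of thermal forces. We display the dependence on $\zeta$ only when needed. Set
\[
U_j=\e^{-i\tau_j(H_\cS+H_{\cE_j}+V_j)},\qquad
\cL_j(\rho)=\tr_{\cH_{\cE_j}}\big(U_j(\rho\otimes\rho_{\cE_j})U_j^*\big),\qquad T=\tau_1+\dots+\tau_M .
\]
A \emph{step} of the cyclic RIS consists of interactions with fresh probes of types $1,\dots,M$, in this order. The reversed cyclic RIS uses the order $M,\dots,1$. A step of the random RIS is one interaction, whose type is uniformly distributed and independent of the past. The averaged evolution over one step is given respectively by
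\[
\cL_{cy}=\cL_M\circ\dots\circ\cL_1,\qquad \cL_{rcy}=\cL_1\circ\dots\circ\cL_M,\qquad \cL_{ra}=\frac1M\sum_{j=1}^M\cL_j,
\]
and the mean durations are $\tau_{cy}=\tau_{rcy}=T$ and $\tau_{ra}=T/M$.

\medskip\noindent
{\bf Notation.} The symbol $\s$ stands for $cy$ or $ra$, and $\bs$ then stands for $rcy$ or $ra$ respectively. Results on the cyclic RIS apply to the reversed one after relabelling the reservoirs. We write $\cL^*_{[k,j]}=\cL_k^*\circ\cL_{k+1}^*\circ\dots\circ\cL_j^*$, which is the identity map if $k>j$.

\subsection{Assumptions}\label{assumptions}

\begin{hypo}[{\bf ER$\s$}] The map $\cL_{\s,\zeta}$ is primitive for some $\zeta\in\R^M$.
\end{hypo}

Take an orthonormal eigenbasis $(|a\rangle)_a$ of $H_{\cE_j}$, with eigenvalues $\epsilon_j(a)$ and Gibbs weights $g_j(a)>0$. Then
\begin{equation}\label{kraus}
\cL_j(\rho)=\sum_{a,b}g_j(a)\,K_j^{ba}\rho\,(K_j^{ba})^*,\qquad K_j^{ba}=\langle b|U_j|a\rangle .
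\end{equation}
Changing $\zeta$ only multiplies the Kraus operators by positive numbers. So under (ER$\s$) the map $\cL_{\s,\zeta}$ is primitive for every $\zeta$, and by Section \ref{prelim} its invariant state $\rho^\s_{+,\zeta}$ is real analytic in $\zeta$.

\begin{hypo}[{\bf NE}] There is a state $\rho_+$ of $\cS$ such that, at $\zeta=0$, the state $\rho_+\otimes\rho_{\cE_j}$ commutes with $U_j$ for every $j$.
\end{hypo}

This is the non-entanglement assumption. It is made in \cite{BB} at every common temperature of the probes, and we only use it at the reference temperature. Together with (ER$\s$) it gives $\rho_+=\rho^\s_{+,0}>0$. Define the effective hamiltonian $H'=-\beta_\refer^{-1}\log\rho_+$. Taking the logarithm of $\rho_+\otimes\rho_{\cE_j}$ gives
\begin{equation}\label{cons}
[U_j,H'+H_{\cE_j}]=0 .
\end{equation}

\begin{hypo}[{\bf TRI}] There are antiunitary involutions $\theta$ and $\theta_{\cE_j}$, commuting with $H_\cS$ and $H_{\cE_j}$ respectively, such that $\theta\otimes\theta_{\cE_j}$ commutes with $V_j$ for every $j$.
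\end{hypo}

Under (TRI) we work in orthonormal bases fixed by these involutions. All hamiltonians are then real symmetric matrices, and we may choose the bases so that the $H_{\cE_j}$ are diagonal. If $t$ denotes transposition, we have
\begin{equation}\label{transp}
U_j^t=U_j,\qquad (K_j^{ba})^t=K_j^{ab}.
\end{equation}
Transposition therefore maps the Kraus operators of $\cL_{cy}$ to positive multiples of those of $\cL_{rcy}$, so (ER$\s$) implies (ER$\bs$). If (ER$\s$) and (NE) hold as well, then $\rho_+^t$ also satisfies (NE), and $\rho_+^t=\rho_+$ by uniqueness of the invariant state.

\section{Linear response of energy fluxes}\label{lrt}

\subsection{Flux observables}

The heat released by a probe of type $j$ is $q_j=H_{\cE_j}-U_j^*H_{\cE_j}U_j$. The flux and reversed-time flux observables are
\[
\Phi_j=\frac1T\tr_{\rho_{\cE_j}}(q_j),\qquad
\Phi_{j,\rev}=\frac1T\tr_{\rho_{\cE_j}}\big(U_jH_{\cE_j}U_j^*-H_{\cE_j}\big).
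\]
Referred to the beginning of a step, the flux out of reservoir $j$ is
\[
\Phi_j^{ra}=\Phi_j,\qquad \Phi_j^{cy}=\cL^*_{[1,j-1]}(\Phi_j),\qquad \Phi_j^{rcy}=\cL_M^*\circ\dots\circ\cL_{j+1}^*(\Phi_j).
\]
Under (ER$\s$) and (NE), the dissipation function of $\cL_j$ evaluated at $H'$ is
\[
\cD_j=\frac1T\big(\cL_j^*(H'^2)-\cL_j^*(H')H'-H'\cL_j^*(H')+H'^2\big).
\]
By \eqref{cons} we have $q_j=U_j^*H'U_j-H'$, and expanding the square gives
\begin{equation}\label{square}
\tr_{\rho_{\cE_j}}(q_j^2)=T\cD_j .
\end{equation}

\subsection{Green-Kubo formula and Onsager relations}

\begin{theo}[{\cite[Theorem 4.4]{BB}}]\label{gko} Assume (ER$\s$) and (NE).

\noindent 1) The steady state $\rho^\s_{+,\zeta}$ and the observables $\Phi_{j,\zeta}$, $\Phi^{cy}_{j,\zeta}$ are smooth in $\zeta$. In particular the kinetic coefficients
$L^\s_{jk}=\partial_{\zeta_k}\big[\rho^\s_{+,\zeta}(\Phi^\s_{j,\zeta})\big]_{\zeta=0}$ exist.

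\noindent 2) With the right-hand sides evaluated at $\zeta=0$,
\begin{align}
L^{cy}_{jk}&=T\sum_{n=0}^\infty\rho_+\big(\cL^*_{[k+1,M]}\circ\cL_{cy}^{*n}\circ\cL^*_{[1,j-1]}(\Phi_j)\,\Phi_{k,\rev}\big)\nonumber\\
&\qquad+\delta_{j>k}\,T\rho_+\big(\cL^*_{[k+1,j-1]}(\Phi_j)\,\Phi_{k,\rev}\big)+\frac12\delta_{jk}\,\rho_+(\cD_j),\label{gkc}\\
L^{ra}_{jk}&=\frac TM\sum_{n=0}^\infty\rho_+\big(\cL_{ra}^{*n}(\Phi_j)\,\Phi_{k,\rev}\big)+\frac12\delta_{jk}\,\rho_+(\cD_j).\label{gkr}
\end{align}

\noindent 3) If (TRI) also holds, then $L^\s_{jk}=L^\bs_{kj}$. For $M=2$ one has moreover $L^{cy}_{jk}=L^{cy}_{kj}$ in the cyclic case.
\end{theo}

\section{Entropic fluctuation}\label{fluc}

\subsection{Full counting statistics}

Let $\cS$ start in a state $\rho$ and meet probes of types $j_1,\dots,j_\ell$. Each probe is measured in its energy eigenbasis before and after its interaction. The records $a=(a_n)$ and $b=(b_n)$ have probability
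\begin{equation}\label{law}
g(a)\tr\big(K^{ba}\rho\,(K^{ba})^*\big),\qquad g(a)=\prod_ng_{j_n}(a_n),\qquad K^{ba}=K_{j_\ell}^{b_\ell a_\ell}\cdots K_{j_1}^{b_1a_1}.
\end{equation}
Summing over basis vectors of equal energy gives the law defined by spectral projections in \cite{BB}. After $N$ steps, the heat released by reservoir $j$ and its entropy increment are
\[
\cQ_j^N=\sum_{n:\,j_n=j}\big(\epsilon_j(a_n)-\epsilon_j(b_n)\big),\qquad S_j^N=-\beta_j\cQ_j^N .
\]
In the random case, $\P$ and $\E$ include the average over the types. Let $r^\s_{N,\rho}(\alpha)=\E\,\e^{-\alpha\cdot S^N}$.

Define $\cL_j^{[\alpha]}$ by replacing the weight $g_j(a)$ in \eqref{kraus} with $g_j(a)^{1-\alpha_j}g_j(b)^{\alpha_j}$, and form $\cL_\s^{[\alpha]}$ from these maps in the same way as $\cL_\s$. For $\alpha\in\R^M$ let $r^\s(\alpha)$ be its spectral radius, and set
\[
e^\s(\alpha)=\frac1{\tau_\s}\log r^\s(\alpha),\qquad I_\s(\varsigma)=\sup_{\alpha\in\R^M}\big(\alpha\cdot\varsigma-e^\s(-\alpha)\big).
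\]

\subsection{Fluctuation theorems}

\begin{theo}[{\cite[Theorems 5.4 and 5.8]{BB}}]\label{ft} Assume (ER$\s$), and let $\zeta$ and $\rho$ be arbitrary.

\noindent 1) The function $e^\s$ is real analytic, and $r^\s_{N,\rho}(\alpha)^{1/N}\to r^\s(\alpha)$ for all $\alpha\in\R^M$.

\noindent 2) The function $I_\s$ is convex, has compact level sets, and has infimum $0$. For open $G$ and closed $C$ in $\R^M$,
\begin{align*}
\liminf_{N\to\infty}\frac1{N\tau_\s}\log\P\Big(\frac{S^N}{N\tau_\s}\in G\Big)&\ge-\inf_GI_\s,\\
\limsup_{N\to\infty}\frac1{N\tau_\s}\log\P\Big(\frac{S^N}{N\tau_\s}\in C\Big)&\le-\inf_CI_\s .
\end{align*}

\noindent 3) Let $S_+=\big(-\beta_j\rho^\s_{+,\zeta}(\Phi_j^\s)\big)_j$. Then $\nabla e^\s(0)=-S_+$, and for every $\varepsilon>0$ there is $A>0$ such that
$\P\big(\|S^N/(N\tau_\s)-S_+\|>\varepsilon\big)\le\e^{-NA}$ for all large $N$. Moreover $(S^N-\E S^N)/\sqrt{N\tau_\s}$ converges in law to the centered Gaussian $\mu$ with covariance $\nabla^2e^\s(0)$.

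\noindent 4) Under (TRI), with ${\bf 1}=(1,\dots,1)$,
\[
r^\s({\bf 1}-\alpha)=r^\bs(\alpha),\qquad I_\s(-\varsigma)=I_\bs(\varsigma)+{\bf 1}\cdot\varsigma .
\]

\noindent 5) Assume (NE) and that $\beta^{-1}=(\beta_j^{-1})_j$ is defined. Then $r^\s(\alpha+\lambda\beta^{-1})=r^\s(\alpha)$ for all $\lambda\in\R$. The hyperplane $\beta^{-1}\cdot\varsigma=0$ supports $\mu$, and $I_\s=+\infty$ outside it.
\end{theo}

\begin{rema} The exponential bound in 3) is printed in \cite{BB} for every $N\ge1$, but it has to be read for large $N$. Take the cyclic RIS of qubits with $M=2$, $H_{\cE_j}={\rm diag}(0,1)$, $U_j$ the swap, and distinct positive $\beta_1,\beta_2$. Then $\cQ_1^1$ is an integer, while the steady heat per cycle $g_1(1)-g_2(1)$ is not. So the probability in 3) equals $1$ for $N=1$ and small $\varepsilon$.
\end{rema}

To state the result on second moments, let $\varphi_j(X)=\frac1T\big(\cL_j^*(XH')-\cL_j^*(X)H'\big)$ and
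\begin{gather*}
\varphi_j^{ra}=\varphi_j,\qquad \varphi_j^{cy}=\cL^*_{[1,j-1]}\circ\varphi_j\circ\cL^*_{[j+1,M]},\qquad B^{ra}_{jk}=\delta_{jk}\frac T{2M}\cD_j,\\
B^{cy}_{jk}=\delta_{jk}\frac T2\cL^*_{[1,j-1]}(\cD_j)+\delta_{j>k}\,T^2\cL^*_{[1,k-1]}\circ\varphi_k\circ\cL^*_{[k+1,j-1]}(\Phi_j).
\end{gather*}

\begin{theo}[{\cite[Theorems 5.9 and 5.5]{BB}}]\label{fdt} Assume (ER$\s$) and (NE).

\noindent 1) At $\zeta=0$ and for any $\rho$, $(\cQ^N-\E\cQ^N)/\sqrt{N\tau_\s}$ converges in law to the centered Gaussian with covariance $L^\s_{jk}+L^\s_{kj}$. Under (TRI) this equals $L^\s_{jk}+L^\bs_{jk}$.

\noindent 2) For any $\zeta$, with $\nu=\rho^\s_{+,\zeta}$, one has $\partial_jr^\s(0)=\beta_j\tau_\s\nu(\Phi^\s_j)$ and $\partial_j\partial_kr^\s(0)=\beta_j\beta_k(G_{jk}+G_{kj})$, where
\[
G_{jk}=\nu(B^\s_{jk})+\tau_\s^2\sum_{n=0}^\infty\nu\Big(\varphi_k^\s\circ\cL_\s^{*n}\big(\Phi_j^\s-\nu(\Phi_j^\s)\un\big)\Big).
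\]
\end{theo}

\section{Proof of the main results}\label{proofs}

\subsection{A finite chain}\label{chain}

Fix a word $w=(j_1,\dots,j_\ell)$ of probe types and consider $\cS$ together with these $\ell$ probes. Let $h_n$ and $u_n$ be the copies of $H_{\cE_{j_n}}$ and $U_{j_n}$ associated with the $n$-th probe. Put $W_n=u_n\cdots u_1$, $W_0=\un$ and $W=W_\ell$. Since $h_n$ commutes with $u_m$ for $m\neq n$, the heat released by the $n$-th probe is
\begin{equation}\label{heat}
Q_n:=h_n-W^*h_nW=W_{n-1}^*(h_n-u_n^*h_nu_n)W_{n-1}.
\end{equation}
Taking partial expectations from the $n$-th probe down to the first gives, at any temperatures,
\begin{equation}\label{reduce}
\tr_{\rho_{\cE_{j_1}}\otimes\dots\otimes\rho_{\cE_{j_\ell}}}(Q_n)=T\,\cL^*_{j_1}\circ\dots\circ\cL^*_{j_{n-1}}(\Phi_{j_n}).
\end{equation}

Assume now (ER$\s$) and (NE), and let $\omega=\rho_+\otimes\rho_{\cE_{j_1}}\otimes\dots\otimes\rho_{\cE_{j_\ell}}$ at $\zeta=0$. This state commutes with every $u_n$ and every $h_n$. In particular $\omega(Q_n)=0$. If each probe $m$ is given its own thermal force $z_m$, the initial state becomes $\omega\,\e^{\sum z_mh_m}$ divided by its trace. The derivative of the mean of $Q_n$ with respect to $z_m$ at $z=0$ is therefore
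\[
R_{nm}:=\omega(Q_nh_m).
\]

\begin{lemm}\label{key} 1) With all quantities taken at $\zeta=0$,
\[
R_{nm}=\begin{cases}
0,& n<m,\\[2pt]
\frac T2\,\rho_+(\cD_{j_n}),& n=m,\\[2pt]
T^2\rho_+\big(\cL^*_{j_{m+1}}\circ\dots\circ\cL^*_{j_{n-1}}(\Phi_{j_n})\,\Phi_{j_m,\rev}\big),& n>m.
\end{cases}
\]
2) Under (TRI), letting the same probes interact in the opposite order transposes $R$.
\end{lemm}

\begin{proof} 1) We have $(h_n-Q_n)(h_m-Q_m)=W^*h_nh_mW$, and the mean of the right-hand side is $\omega(h_nh_m)$. Expanding the left-hand side and using $[\omega,h_n]=0$ gives
\[
R_{nm}+R_{mn}=\omega(Q_nQ_m).
\]
If $n<m$, then $Q_n$ does not act on the $m$-th probe, so $R_{nm}=\omega(Q_n)\omega(h_m)=0$. Hence
\[
R_{nn}=\tfrac12\,\omega(Q_n^2),\qquad R_{nm}=\omega(Q_nQ_m)\quad\text{for }n>m .
\]
The value of $R_{nn}$ follows from \eqref{heat}, the invariance of $\omega$ and \eqref{square}. For $n>m$, conjugate both factors by $W_m$, which does not change the mean. By \eqref{heat}, $W_mQ_nW_m^*$ is the heat of probe $n$ in the chain deprived of its first $m$ probes, while $W_mQ_mW_m^*=u_mh_mu_m^*-h_m$. These two operators involve disjoint sets of probes. So \eqref{factor}, \eqref{reduce} and the definition of $\Phi_{j_m,\rev}$ give the stated value.

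2) By \eqref{transp}, the propagator for the opposite order is $\hat W=u_1\cdots u_\ell=W^t$. The matrices $\omega$ and $h_n$ are symmetric, and $\omega$ commutes with $\hat W$. Transposing under the trace,
\[
\omega(W^*h_nWh_m)=\tr(h_m\hat Wh_n\hat W^*\omega)=\omega(\hat W^*h_m\hat Wh_n).
\]
Subtracting both sides from $\omega(h_nh_m)$ gives $R_{nm}=\hat R_{mn}$.
\end{proof}

\subsection{Proof of Theorem \ref{gko}}

1) The steady state is smooth by Section \ref{assumptions}. The flux observables are polynomials in the Gibbs weights, so they are smooth too.

\smallskip\noindent
2) Let $F_{j,N}(\zeta)=\tr\big(\cL_{\s,\zeta}^N(\rho_+)\Phi^\s_{j,\zeta}\big)$ be the flux after $N$ steps started from $\rho_+$. The steady flux exceeds it by $\tr\big(\cL_{\s,\zeta}^N(\rho^\s_{+,\zeta}-\rho_+)\Phi^\s_{j,\zeta}\big)$. The matrix $\rho^\s_{+,\zeta}-\rho_+$ is traceless and vanishes at $\zeta=0$, so
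\begin{equation}\label{limit}
L^\s_{jk}-\partial_kF_{j,N}(0)=\tr\Big(\cL_{\s,0}^N\big(\partial_k\rho^\s_{+,\zeta}|_{\zeta=0}\big)\Phi^\s_{j,0}\Big)\longrightarrow0\qquad(N\to\infty).
\end{equation}

For a word $w$ of length $\ell$ write $c(w)=R_{\ell1}$. By the lemma, $R_{\ell m}=c(j_m,\dots,j_\ell)$. By \eqref{reduce}, $TF_{j,N}$ is the mean heat released by the last probe of a chain. In the cyclic case this chain consists of $N$ cycles followed by $1,\dots,j$. In the random case it consists of $N$ random letters followed by $j$. The force $\zeta_k$ acts on all probes of type $k$, so $T\partial_kF_{j,N}(0)$ is the (expected) sum of $c$ over those suffixes of the word which begin with $k$. Thus \eqref{limit} reads
\begin{equation}\label{words}
L^\s_{jk}=\frac1T\sum_{\ell=1}^\infty\ \sum_{\substack{w=(j_1,\dots,j_\ell)\\ j_1=k,\ j_\ell=j}}p_\s(w)\,c(w).
\end{equation}
Here $p_{ra}(w)=M^{1-\ell}$, while $p_{cy}(w)$ is $1$ if $j_{n+1}\equiv j_n+1 \pmod M$ for all $n$, and $0$ otherwise. The same formula holds for $rcy$, with $j_n-1$ in place of $j_n+1$.

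Now insert the values given by the lemma. The one-letter word contributes $\frac12\delta_{jk}\rho_+(\cD_j)$. In the random case, averaging over the $n=\ell-2$ middle letters produces $\cL_{ra}^{*n}$, which gives \eqref{gkr}. In the cyclic case, the word that passes $n+1$ times from $M$ to $1$ gives the $n$-th term of the series in \eqref{gkc}. The only remaining word is $(k,k+1,\dots,j)$ when $j>k$, and it gives the middle term.

\smallskip\noindent
3) Reverse the words in \eqref{words}. This exchanges $j$ and $k$, and preserves $c$ by part 2) of the lemma. It preserves $p_{ra}$ and exchanges $p_{cy}$ and $p_{rcy}$. Hence $L^\s_{jk}=L^\bs_{kj}$. Finally, $p_{cy}=p_{rcy}$ when $M=2$. \qed

\subsection{Proof of Theorem \ref{ft}}

We omit the index $\s$ when no confusion can arise.

\smallskip\noindent
1) Since $\e^{-\alpha\cdot S^N}=\prod_n\big(g_{j_n}(b_n)/g_{j_n}(a_n)\big)^{\alpha_{j_n}}$, summing \eqref{law} one probe at a time gives
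$r_{N,\rho}(\alpha)=\tr\big((\cL_\s^{[\alpha]})^N(\rho)\big)$. For real $\alpha$, the Kraus operators of $\cL_\s^{[\alpha]}$ are positive multiples of those of $\cL_\s$, so this map is primitive. By Section \ref{prelim}, its leading eigenvalue $r(\alpha)$ and spectral projection $P_\alpha$ extend analytically to a complex neighbourhood of any real point. If this neighbourhood is small enough then, uniformly on it,
\begin{equation}\label{pf}
r_{N,\rho}(\alpha)=r(\alpha)^N\big(\tr P_\alpha(\rho)+O(\kappa^N)\big),\qquad\kappa<1 .
\end{equation}
For real $\alpha$ both leading eigenvectors are positive definite, so $\tr P_\alpha(\rho)>0$. This proves 1).

\smallskip\noindent
2) The G\"artner-Ellis theorem \cite[Theorem 2.3.6 and Lemma 2.3.9]{DZ} states the following. If $\Lambda(\alpha)=\lim_N(N\tau)^{-1}\log\E\,\e^{\alpha\cdot S^N}$ exists and is finite and differentiable on $\R^M$, then the assertions of 2) hold with the Legendre transform of $\Lambda$ as rate function. By 1) it applies with $\Lambda(\alpha)=e(-\alpha)$.

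\smallskip\noindent
3) By \eqref{pf}, for large $N$ the function $\log r_{N,\rho}-N\tau e$ is analytic and uniformly bounded on a fixed complex neighbourhood of $0$, and it vanishes at $0$. Cauchy's estimates give
\begin{equation}\label{cumul}
\E S^N=-N\tau\nabla e(0)+O(1),\qquad \Cov(S^N)=N\tau\nabla^2e(0)+O(1).
\end{equation}
Taking $\alpha=-i\xi/\sqrt{N\tau}$ and expanding $e$ to second order, we also get
\[
\log r_{N,\rho}(\alpha)+\alpha\cdot\E S^N\longrightarrow-\tfrac12\,\xi\cdot\nabla^2e(0)\xi,\qquad \xi\in\R^M.
\]
This is the central limit theorem, by L\'evy's continuity theorem.

To identify the mean, let $x_n=\epsilon_{j_n}(a_n)$ and $y_n=\epsilon_{j_n}(b_n)$ be the measured energies, and let $\omega_\rho$ be the product of $\rho$ and the states of the probes. As $K^{ba}=\langle b|W|a\rangle$, formula \eqref{law} says that, for a fixed word and any functions $f_1,f_2$,
\begin{equation}\label{twotime}
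\E\big[f_1(x)f_2(y)\big]=\omega_\rho\big(f_1(h)\,W^*f_2(h)W\big),\qquad h=(h_1,\dots,h_\ell).
\end{equation}
In particular $\E(x_n-y_n)=\omega_\rho(Q_n)$, and \eqref{reduce} gives
\begin{equation}\label{mean}
\E\cQ_j^N=\tau\sum_{n=0}^{N-1}\tr\big(\cL_\s^n(\rho)\Phi_j^\s\big).
\end{equation}
Since $\cL_\s^n(\rho)\to\rho^\s_{+,\zeta}$, comparison with \eqref{cumul} yields $\nabla e(0)=-S_+$. Finally, let $v$ be plus or minus a coordinate vector. For $s>0$, Markov's inequality gives
\[
\P\Big(v\cdot\Big(\frac{S^N}{N\tau}-S_+\Big)>\varepsilon\Big)\le r_{N,\rho}(-sv)\,\e^{-N\tau s(v\cdot S_++\varepsilon)} .
\]
As $e(-sv)=s\,v\cdot S_++O(s^2)$, the right-hand side decays exponentially for small $s$. A union bound over $v$ finishes the proof of 3).

\smallskip\noindent
4) By 1) we may take $\rho$ proportional to $\un$. Reverse the order of the probes and exchange the records $a$ and $b$. By \eqref{transp} this replaces $K^{ba}$ with its transpose, so the trace in \eqref{law} is unchanged. It replaces $S^N$ with $-S^N$, and $g(a)$ with $g(b)=g(a)\e^{-{\bf 1}\cdot S^N}$. In the random case a word and its reverse are equally likely. So in both cases
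\[
\P^\bs(S^N=-\varsigma)=\e^{-{\bf 1}\cdot\varsigma}\,\P^\s(S^N=\varsigma),
\]
that is, $r^\bs_{N,\rho}(\alpha)=r^\s_{N,\rho}({\bf 1}-\alpha)$. Let $N\to\infty$ and take Legendre transforms.

\smallskip\noindent
5) The matrix elements of \eqref{cons} are
\begin{equation}\label{ladder}
[H',K_j^{ba}]=\big(\epsilon_j(a)-\epsilon_j(b)\big)K_j^{ba}.
\end{equation}
Hence $[H',K^{ba}]=({\bf 1}\cdot\cQ^N)K^{ba}$, and $|\beta^{-1}\cdot S^N|=|{\bf 1}\cdot\cQ^N|\le2\|H'\|$ almost surely, for every $N$. This gives the support of $\mu$. It also shows that shifting $\alpha$ by $\lambda\beta^{-1}$ changes $\log r_{N,\rho}$ by at most $2|\lambda|\|H'\|$, so $r$ is unchanged. In particular $I(\varsigma)\ge\lambda\beta^{-1}\cdot\varsigma$ for all real $\lambda$, and $I=+\infty$ off the hyperplane. \qed

\subsection{Proof of Theorem \ref{fdt}}

1) At $\zeta=0$ we have $\cQ^N=-S^N/\beta_\refer$. By Theorem \ref{ft} and \eqref{cumul}, the limit law is Gaussian with covariance $\lim_N\Cov(\cQ^N)/(N\tau_\s)$, and this does not depend on $\rho$. Choose $\rho=\rho_+$. By \eqref{twotime}, for each word the vectors $x$ and $y$ have the same law, and $\E[(x_n-y_n)x_m]=R_{nm}$. As in Lemma \ref{key}, the equality $\E(y_ny_m)=\E(x_nx_m)$ becomes
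\[
\E\big[(x_n-y_n)(x_m-y_m)\big]=R_{nm}+R_{mn}.
\]
Sum over the probes $n$ of type $j$ and $m$ of type $k$, and average over the word in the random case. Since $R$ is the response matrix, \eqref{mean} gives
\[
\Cov(\cQ_j^N,\cQ_k^N)=\big[\partial_{\zeta_k}\E\cQ_j^N+\partial_{\zeta_j}\E\cQ_k^N\big]_{\zeta=0}
=\tau_\s\sum_{n=0}^{N-1}\big(\partial_kF_{j,n}(0)+\partial_jF_{k,n}(0)\big).
\]
Divide by $N\tau_\s$ and use \eqref{limit}. The statement under (TRI) follows from part 3) of Theorem \ref{gko}.

\smallskip\noindent
2) Let $\cM(\alpha)$ be the dual of $\cL_\s^{[\alpha]}$, and let $A(\alpha)$ be its leading eigenvector, normalized by $\nu(A(\alpha))=1$. Then $A(0)=\un$. Subscripts on $\cM$, $A$ and $r$ will denote derivatives at $\alpha=0$. Differentiating $\cM A=rA$ once and twice, and using $\nu\circ\cL_\s^*=\nu$, we get
\[
r_j=\nu(\cM_j\un),\qquad A_j=\sum_{n=0}^\infty\cL_\s^{*n}(\cM_j\un-r_j\un),\qquad r_{jk}=\nu(\cM_{jk}\un+\cM_jA_k+\cM_kA_j).
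\]
Each derivative in $\alpha_j$ multiplies the $(a,b)$ term of $\cL_j^{[\alpha]}$ by $\beta_j(\epsilon_j(a)-\epsilon_j(b))$. Writing $K=K_j^{ba}$ and using \eqref{ladder}, we find at $\alpha=0$
\begin{align*}
\partial_{\alpha_j}\cL_j^{[\alpha]*}(X)&=\beta_j\sum_{a,b}g_j(a)K^*X[H',K]=\beta_jT\varphi_j(X),\\
\partial_{\alpha_j}^2\cL_j^{[\alpha]*}(\un)&=\beta_j^2\sum_{a,b}g_j(a)[H',K]^*[H',K]=\beta_j^2T\cD_j .
\end{align*}
Also $\varphi_j(\un)=\Phi_j$, because $q_j=U_j^*H'U_j-H'$. The product rule now gives $\cM_j=\beta_j\tau_\s\varphi_j^\s$, $\cM_j\un=\beta_j\tau_\s\Phi_j^\s$ and $\cM_{jk}\un=\beta_j\beta_k(B^\s_{jk}+B^\s_{kj})$. Substituting these in the expressions for $r_j$ and $r_{jk}$ proves the claim. \qed

\end{document}
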